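\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\intB}{\partial_{\bullet}}

\title[Long-range order in the 3-state Potts antiferromagnet]{A short proof of long-range order in the 3-state antiferromagnetic Potts model in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feldheim and Spinka proved that the $3$-state Potts antiferromagnet on $\Z^d$ is ordered when $d$ is large and the inverse temperature is at least $C\log d$, confirming Koteck\'y's conjecture in high dimensions. We give a short, self-contained proof of their theorem, with the same hypotheses and the same estimates. The proof uses a single contour, read off from one color class, and coarse-grains it by sampling the terms of a Green function identity.
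\end{abstract}

\maketitle

\section{Introduction}

The $3$-state antiferromagnetic Potts model is a random coloring of a graph by $0$, $1$ and $2$, in which every monochromatic edge costs a factor of $e^{-\beta}$. On $\Z^d$, one can avoid such edges in exponentially many ways by giving one color to one sublattice and using the other two colors freely on the other sublattice. There are six patterns of this kind. Koteck\'y conjectured (see~\cite{Kot}) that, in high dimensions and at low temperature, a typical coloring stays close to one of them.

At zero temperature this was proved by Peled~\cite{Pel} and by Galvin, Kahn, Randall and Sorkin~\cite{GKRS}. The positive temperature case is due to Feldheim and Spinka~\cite{FS}, who partition the lattice into four phases and control the interfaces between them through four levels of approximation. The purpose of this article is to prove their main theorem with one interface and a much lighter approximation.

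\subsection{Main result}

Split $\Z^d$ into the sets $\Even$ and $\Odd$ according to the parity of the sum of the coordinates. A \emph{domain} is a finite non-empty set $\Lambda\subset\Z^d$ such that both $\Lambda$ and $\Lambda^c$ are connected. A domain $\Lambda$ and a coloring $\tau\colon\Z^d\to\{0,1,2\}$ form \emph{even-$0$ boundary conditions} if $\tau^{-1}(0)=\Even$ and every vertex of $\Lambda^c$ with a neighbor in $\Lambda$ is even.

An edge is \emph{improper} in a coloring $f$ if its endpoints have the same color, and \emph{proper} otherwise. Let $H(f)$ count the improper edges that meet $\Lambda$, and let $\cC$ be the set of colorings equal to $\tau$ off $\Lambda$. The model is the probability measure $\mu^\tau_{\Lambda,\beta}$ on $\cC$ with weights proportional to $e^{-\beta H(f)}$.

\begin{thm}[{Feldheim--Spinka \cite[Theorem~1.1]{FS}}]\label{thm:main}
For suitable absolute constants $C,c,d_0>0$, suppose that $d\ge d_0$, that $\beta\ge C\log d$ and that $(\Lambda,\tau)$ are even-$0$ boundary conditions. Then every even vertex $u\in\Z^d$ and every neighbor $v$ of $u$ satisfy
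\begin{enumerate}[\qquad(a)]
\item $\mu^\tau_{\Lambda,\beta}(f(u)\neq0)\le e^{-cd}$,
\item $\mu^\tau_{\Lambda,\beta}(f(v)=0)\le e^{-cd^2}+e^{-\beta d}$,
\item $\mu^\tau_{\Lambda,\beta}(f(u)=f(v))\le e^{-cd-\beta}$.
\end{enumerate}
\end{thm}

\subsection{Remarks}

We work with finite $\beta$. The result for uniform proper colorings follows by letting $\beta\to\infty$ with $\Lambda$ fixed. Taking a subsequential limit as $\Lambda\uparrow\Z^d$, and then permuting colors and sublattices, gives six distinct Gibbs measures. The further results of~\cite{FS}, on clusters of pattern violations and on convergence, mixing and extremality, are not treated here.

\subsection{Discussion}

Apart from~\cite{FS}, the only route to long-range order for this model at positive temperature that we know of is the general theory of Peled and Spinka~\cite{PS1,PS2}. It covers any number of colors and much higher temperatures, but it also decomposes the lattice into several phases and approximates their interfaces, and it needs entropy estimates in addition. For the hard-core model, Hadas and Peled~\cite{HP} recently proved phase coexistence in a nearly optimal range by combining entropy and sparse exposure with reflection positivity. Reflection positivity is not available in the arbitrary domains of Theorem~\ref{thm:main}.

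Our proof stays within the scheme of approximations and flows of Galvin and Kahn~\cite{GK}, which builds on the work of Sapozhenko~\cite{Sap} and on the shift of Dobrushin~\cite{Dob}. For proper colorings, our contour and transformation reduce to those of~\cite{GKRS}. From~\cite{FS} we take the distinction between regular and singular boundary edges, as well as the weights $\frac23$ and $\frac13$ in the flow and the idea of bounding their sum by a random procedure; Section~\ref{sec:flow} is a condensed form of their argument. Lemma~\ref{lem:ising} applies Griffiths' first inequality~\cite{Gri} to the embedded Ising model of Wang, Swendsen and Koteck\'y~\cite{WSK}, a combination already used by Ferreira and Sokal~\cite[Appendix~A]{FeS}. The sampling in Lemma~\ref{lem:sample} is Maurey's empirical method~\cite{Pis}. What we need from these sources is proved below.

Three steps appear to be new, and they account for the simplification. The first is the extension of the one-color contour and its shift to positive temperature, which removes the four phases. The second is the construction of approximations from the Green function, which replaces the hierarchy in~\cite[Section~5]{FS}. The third is a direct deduction of part~(c) of the theorem from part~(a).

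\subsection{Proof outline}

The main task is to show that an even vertex $\rho$ is rarely colored $2$.

\smallskip\noindent{\bf The contour.}
We grow a set $W$ around $\rho$ from the even vertices of color $2$ and their neighbors of other colors. Each boundary edge of $W$ has color $2$ at both ends or at neither. Given the set of vertices of color $2$, the other colors form a ferromagnetic Ising model, and so it costs very little to require that the edges of the second kind be proper.

\smallskip\noindent{\bf The transformation and the flow.}
We then translate the coloring in $W$ by one step and exchange the colors $0$ and $1$ there. This removes the improper edges of the boundary and leaves a layer of vertices with two admissible colors each. Given an approximation of $W$, a random procedure recovers $W$ from the new coloring with a probability large enough to preserve part of this gain.

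\smallskip\noindent{\bf Approximations.}
The function $z\mapsto|N(z)\cap W|$, which counts neighbors in $W$, is a sum of one term for each boundary edge of $W$. In high dimensions these terms are small in $\ell^2$, so a random $d^{-3/2}$ fraction of them predicts the sum well. An approximation is specified by this sample and a few corrections.

\subsection{Organization of the article}

Section~\ref{sec:prelim} contains three general lemmas. Section~\ref{sec:main} defines contours and derives Theorem~\ref{thm:main} from two key lemmas, which are proved in Sections~\ref{sec:trans} and~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Distances are graph distances in $\Z^d$, and $N(U)$ is the set of vertices with a neighbor in $U$. We write $\partial U$ for the set of edges $(x,y)$ with $x\in U$ and $y\notin U$, oriented in this way, and $\intB U$ for the set of their endpoints in $U$. A set is \emph{$k$-linked} if it becomes connected when its vertices at distance at most $k$ are joined. The letters $C,c$ stand for positive absolute constants that may differ between appearances, and $d$ is always large.

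Fix even-$0$ boundary conditions $(\Lambda,\tau)$, and put $\Pr:=\mu^\tau_{\Lambda,\beta}$ and $\eta:=e^{-\beta}$. An odd vertex outside $\Lambda$ has no neighbor in $\Lambda$. We may therefore assume that $\tau\equiv1$ on $\Odd$, and exchanging the colors $1$ and $2$ inside $\Lambda$ preserves $\Pr$. Note that $H(f)$ is the total number of improper edges of $f\in\cC$.

We use two standard counting bounds. For $K\ge1$, a set of size at most $Kk$ has at most $(eK)^k$ subsets of size at most $k$. In a graph of maximum degree $\Delta\ge2$, a given vertex lies in at most $\Delta^{2k}$ connected sets of size at most $k$ (walk around a spanning tree).

\subsection{Boundaries of domains}

The following fact is classical, and the argument is that of Tim\'ar~\cite{Tim}.

\begin{lemma}\label{lem:linked}
If $W$ is a domain, then $\intB W$ is $2$-linked.
\end{lemma}

\begin{proof}
Let $E$ consist of the edges of $\partial W$ that start in a given $2$-linked component of $\intB W$. A unit square contains an even number of edges of $\partial W$, and either all or none of them lie in $E$. Every cycle is a sum of unit squares modulo $2$, so it contains an even number of edges of $E$. If some edge of $\partial W$ were not in $E$, then joining it to an edge of $E$ by a path in $W$ and a path in $W^c$ would give a cycle with exactly one edge of $E$.
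\end{proof}

\subsection{The embedded Ising model}

\begin{lemma}\label{lem:ising}
Let $j$ be a color, let $I$ be a possible value of $f^{-1}(j)$, and let $E$ be a finite set of edges with no endpoint in $I$. Then
\[ \Pr\big(\text{all edges of $E$ are proper}\mid f^{-1}(j)=I\big)\ge(1+\eta)^{-|E|}. \]
In particular, an edge with no endpoint in $I$ is improper with conditional probability at most $\eta$.
\end{lemma}

\begin{proof}
Name the other two colors $i$ and $i'$, in such a way that $i\ne1$ and $i'\ne0$. For $x\notin I$, put $\sigma_x:=1$ if $x$ is even with color $i$ or odd with color $i'$, and $\sigma_x:=-1$ otherwise. Then $\sigma\equiv1$ off $\Lambda\cup I$, and an edge $xy$ avoiding $I$ is proper exactly when $\sigma_x=\sigma_y$. The conditional weight of $\sigma$ is thus the product of $\frac{1+\eta}2+\frac{1-\eta}2\sigma_x\sigma_y$ over these edges. Conditioning further on some edges of $E$ being proper adds factors of the form $\frac12(1+\sigma_x\sigma_y)$.

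Let $xy$ be another edge of $E$, and let $Q(\sigma)$ be the product of all factors except that of $xy$. Since $Q$ is a polynomial with non-negative coefficients, and every monomial has a non-negative sum over $\sigma$, we have $\sum_\sigma\sigma_x\sigma_yQ(\sigma)\ge0$. Restoring the factor of $xy$, we find that the event $\sigma_x\ne\sigma_y$ has at most $\eta$ times the weight of the event $\sigma_x=\sigma_y$. Now treat the edges of $E$ one at a time.
\end{proof}

\subsection{The Green function}

The function in the next lemma is the Green function of simple random walk, with the visit at time zero omitted.

\begin{lemma}\label{lem:green}
There is a function $\gamma\colon\Z^d\to\R$ with $\|\gamma\|_2^2\le C/d$ such that, for all finite $W\subset\Z^d$ and all $z\in\Z^d$,
\[ |N(z)\cap W|=\sum_{(x,y)\in\partial W}\big(\gamma(z-x)-\gamma(z-y)\big). \]
\end{lemma}

\begin{proof}
Let $\theta$ be uniform in $[-\pi,\pi]^d$ and put $\lambda:=\frac1d\sum_i\cos\theta_i$. By independence, $\E\lambda^4\le3/d^2$. Also, $\lambda$ is the average of the corresponding expressions over all sets of nine coordinates. By Jensen's inequality, $\E(1-\lambda)^{-4}$ is therefore at most its value for $d=9$, which is finite because $1-\lambda\ge c|\theta|^2$ in that case. The Cauchy--Schwarz inequality gives $\E[\lambda^2/(1-\lambda)^2]\le C/d$. Let $\gamma$ be the function with Fourier transform $\lambda/(1-\lambda)$. It is real, and $\|\gamma\|_2^2\le C/d$ by Parseval's identity.

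The function $h(z):=|N(z)\cap W|$ has transform $2d\lambda\,\widehat{\mathbf 1_W}$, while $\sum_{(x,y)\in\partial W}(\delta_x-\delta_y)=2d\,\mathbf 1_W-h$ has transform $2d(1-\lambda)\widehat{\mathbf 1_W}$. Hence convolving the latter function with $\gamma$ gives $h$.
\end{proof}

\section{The contour and the proof of the main theorem}\label{sec:main}

Fix an even vertex $\rho\in\Lambda$. A \emph{contour} is a domain $W$ with $\rho\in W\subset\Lambda$. An edge $(x,y)\in\partial W$ is \emph{regular} if $x$ is odd, and \emph{singular} if $x$ is even. Whenever a contour $W$ is under discussion, $\Sigma$ denotes its set of singular edges, and
\[ A:=W\cap\Even,\qquad t:=|N(A)|-|A|,\qquad m:=|\Sigma|. \]

\begin{lemma}\label{lem:basic}
Let $W$ be a contour and let $s\in\Z^d$ be a unit vector.
\begin{enumerate}[\qquad(a)]
\item $N(A)$ is the disjoint union of $W\cap\Odd$ and the set of odd endpoints of singular edges. Moreover, $N(A)$ and $\Sigma$ determine $W$.
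\item Exactly $2dt$ edges join $N(A)$ to $\Even\setminus A$, and they include all regular edges.
\item The set $V_s:=N(A)\setminus(A-s)$ has size $t$, and at most $t$ lines parallel to $s$ meet $N(A)$. In particular, $t\ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $W$ is connected and contains $\rho$, each of its odd vertices has a neighbor in $A$. This gives the first claim, so that $N(A)$ and $\Sigma$ determine $W\cap\Odd$. As $W^c$ has no isolated vertices, an even vertex lies in $W$ if and only if it lies on a singular edge or has all its neighbors in $W$.

(b) Of the $2d|N(A)|$ edges at $N(A)$, exactly $2d|A|$ lead to $A$.

(c) We have $A-s\subset N(A)$, so $|V_s|=t$. On a line that meets $N(A)$, the last point of $N(A)$ in direction $s$ belongs to $V_s$. Finally, $N(\rho)$ alone meets $2d-1$ such lines.
\end{proof}

\begin{definition}[adapted contour]\label{def:adapted}
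A contour $W$ is \emph{adapted} to $f\in\cC$ if
\begin{enumerate}[\qquad(a)]
\item singular edges have color $2$ at both endpoints, and regular edges at neither;
\item the odd endpoint of each regular edge has a neighbor of color $2$ in $A$.
\end{enumerate}
Let $\cC_W$ be the set of $f\in\cC$ to which $W$ is adapted and in which all regular edges of $W$ are proper.
\end{definition}

Whether $W$ is adapted to $f$ depends only on $f^{-1}(2)$. Hence Lemmas~\ref{lem:ising} and~\ref{lem:basic}(b) give
\begin{equation}\label{eq:clean}
\Pr(W\text{ is adapted to }f)\le(1+\eta)^{2dt}\,\Pr(\cC_W).
\end{equation}

\begin{lemma}\label{lem:exists}
If $f\in\cC$ and $f(\rho)=2$, then some contour $W$ is adapted to $f$ and contains $N(v)\cap f^{-1}(2)$ for every $v\in N(\rho)$ with $f(v)\ne2$.
\end{lemma}

\begin{proof}
Let $U$ consist of the even vertices of color $2$ and those of their neighbors that are not of color $2$. The boundary conditions give $U\subset\Lambda$. Let $U_0$ be the component of $\rho$ in $U$; it contains the required vertices. Let $W$ be the complement of the component of $U_0^c$ containing $\Lambda^c$. Every component of $U_0^c$ is adjacent to $U_0$, so $W$ is a contour.

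If $(x,y)\in\partial W$, then $x\in U_0$ and $y\notin U$. For even $x$ this forces $f(x)=f(y)=2$. For odd $x$ it forces $f(x)\neq 2$ and $f(y)\ne2$, and $x$ has a neighbor of color $2$, which lies in $U_0$.
\end{proof}

\begin{definition}[approximation]\label{def:approx}
A set $F$ \emph{approximates} a contour $W$ if $F\subset N(A)$ and the edges between $A$ and $N(A)\setminus F$ form a graph of maximum degree at most $d/10$.
\end{definition}

Let $\cW_{t,m}$ be the set of contours with given values of $t$ and $m$. Let $\cW_{t,m}(F,\Sigma)$ consist of those that are approximated by $F$ and whose set of singular edges is $\Sigma$. The two key lemmas bound the number of such classes and the contribution of each.

\begin{lemma}\label{lem:count}
$\cW_{t,m}$ is covered by at most $d^{C(t/\sqrt d+m)}$ classes $\cW_{t,m}(F,\Sigma)$.
\end{lemma}

\begin{lemma}\label{lem:class}
For all $t,m,F$ and $\Sigma$,
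\[ \sum_{W\in\cW_{t,m}(F,\Sigma)}\Pr(\cC_W)\le2d\,(36\eta)^m e^{-t/20}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:clean} and the two lemmas, for $t\ge d$ and $m\ge0$,
\[ \sum_{W\in\cW_{t,m}}\Pr(W\text{ is adapted to }f)\le e^{2d\eta t}\cdot d^{C(t/\sqrt d+m)}\cdot2d\,(36\eta)^me^{-t/20}\le2^{-m}e^{-t/30}, \]
provided that $d$ and $\beta/\log d$ exceed suitable absolute constants. Since every contour has $t\ge d$, summing gives, for all $k$,
\begin{equation}\label{eq:peierls}
\Pr(\text{some contour with $t\ge k$ is adapted to $f$})\le Ce^{-k/30}.
\end{equation}

\smallskip\noindent{\bf Part (a).}
We may assume that $u\in\Lambda$. By symmetry, Lemma~\ref{lem:exists} and~\eqref{eq:peierls} with $\rho=u$,
\[ \Pr(f(u)\ne0)=2\,\Pr(f(u)=2)\le Ce^{-d/30}\le e^{-cd}. \]

\smallskip\noindent{\bf Part (b).}
Here and in part~(c) we may assume that $v\in\Lambda$, as otherwise the event is empty. If $f(v)=0$ and at most $d/2$ neighbors of $v$ have a non-zero color, then recoloring $v$ with $1$ lowers $H$ by at least $d$. This case therefore has probability at most $e^{-\beta d}$.

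In the remaining case, $f(v)=0$ and at least $d/4$ neighbors of $v$ share a non-zero color. At the cost of a factor of $4d$, we may assume that this color is $2$ and that a given neighbor $\rho$ is among them. The contour of Lemma~\ref{lem:exists} then contains all of them. Each has $2d-1$ neighbors at distance $2$ from $v$, and no such vertex is counted more than twice. So $N(A)$ contains at least $d^2/8$ vertices at distance $2$ from $v$. An axis-parallel line contains at most two of these, whence $t\ge d^2/16$ by Lemma~\ref{lem:basic}(c). By~\eqref{eq:peierls}, this case has probability at most $e^{-cd^2}$.

\smallskip\noindent{\bf Part (c).}
Let $w\in N(v)$ and $j\in\{1,2\}$. Conditioning on $f^{-1}(0)$ and on $f^{-1}(j)$, respectively, Lemma~\ref{lem:ising} gives
\begin{align*}
\Pr(f(u)=f(v)\ne0)&\le\eta\,\Pr(f(u)\ne0),\\
\Pr(f(u)=f(v)=0,\ f(w)=j)&\le\eta\,\Pr(f(w)=j).
\end{align*}
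The only other way to have $f(u)=f(v)$ is for $v$ and all its neighbors to have color $0$. Recoloring $v$ shows that this has probability at most $\eta^{2d}$. Thus, by part~(a),
\[ \Pr(f(u)=f(v))\le(2d+1)\,\eta\cdot Ce^{-d/30}+\eta^{2d}\le e^{-cd-\beta}. \qedhere \]
\end{proof}

\section{Transformation and flow}\label{sec:trans}

The goal of this section is Lemma~\ref{lem:class}.

\subsection{The shift transformation}

Let $W$ be a contour and let $s$ be a unit vector. Put
\[ T_s:=\{x\in W: x+s\notin W\},\qquad B_s:=\{x\in T_s\cap\Odd: N(x)\cap T_s=\emptyset\}. \]
Let $f\in\cC_W$, and write $\bar f$ for $f$ with the colors $0$ and $1$ exchanged. For both kinds of boundary edges,
\begin{equation}\label{eq:match}
f(y)=\bar f(x),\qquad(x,y)\in\partial W.
\end{equation}
Note also that $f\ne2$ on $T_s\cap\Odd$ and $f=2$ on $T_s\cap\Even$. For $J\subset B_s$, define $g=g_{f,J}$ by
\[ g(x):=\begin{cases}
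f(x)&\text{if $x\notin W$ or $x\in J$},\\
\bar f(x+s)&\text{if $x+s\in W$},\\
2&\text{if $x\in T_s\setminus J$ is odd},\\
0&\text{if $x\in T_s$ is even}.
\end{cases} \]
Only the first two cases overlap, and there they agree by~\eqref{eq:match}.

\begin{lemma}\label{lem:shift}
For fixed $W$ and $s$, the map $(f,J)\mapsto g$ is an injection into $\cC$, and $\Pr(f)\le\eta^m\,\Pr(g)$.
\end{lemma}

\begin{proof}
We have $g=f$ off $W$, so $g\in\cC$. The map is injective because, in addition, $\bar f(x)=g(x-s)$ on $W$ and $J=\{x\in B_s:g(x)\ne2\}$.

On $W^c$ and on $W-s$, the coloring $g$ is a copy of $f|_{W^c}$ and of $\bar f|_W$, respectively. So at most $H(f)-m$ improper edges of $g$ lie inside one of these two sets. It suffices to show that every other edge $xy$ is proper in $g$.

\emph{Case 1: $x,y\in T_s$.} Neither endpoint is in $B_s$, so their colors are $0$ and $2$.

\emph{Case 2: $x\in T_s$ and $y\notin T_s$.} We use~\eqref{eq:match}. If $y\notin W$, then $g(y)=f(y)=\bar f(x)$. Otherwise $y+s\in W$, and again $g(y)=\bar f(y+s)=f(x+s)=\bar f(x)$. On the other hand, $g(x)\ne\bar f(x)$ on $T_s$ by construction.

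\emph{Case 3: $x,y\notin T_s$.} The edge is not inside $W^c$, so we may take $x\in W$, and then $x+s\in W$. It is not inside $W-s$, so $y+s\notin W$, and then $y\notin W$. Thus $(x,y)$ and $(x+s,y+s)$ are boundary edges, one regular and one singular. Hence exactly one of $g(x)=\bar f(x+s)$ and $g(y)=f(y)$ equals $2$.
\end{proof}

\subsection{The flow}\label{sec:flow}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
We may assume that the class is non-empty, so that $F$ is finite. Consider the finite set
\[ S:=\{u\in\Even:|N(u)\setminus F|\le d/10\}. \]
Every $W$ in the class satisfies $F\subset N(A)$ and $A\subset S$. Put $X:=N(A)\setminus F$ and $Y:=S\setminus A$. Each vertex of $X$ sends at least $1.9d$ edges to $\Even\setminus A$, and each vertex of $Y$ sends at least $1.9d$ edges to $F$. These edges are distinct, so Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:XY}
|X|+|Y|\le1.1\,t.
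\end{equation}

\smallskip\noindent{\bf The direction.}
Note that $B_s\subset V_s$, and put
\[ r_s:=|V_s\setminus B_s|+|\{u\in Y:u-s\notin F\}|. \]
By Lemma~\ref{lem:basic}(a), a vertex of $V_s\setminus B_s$ lies on a singular edge or is adjacent to $T_s\cap\Even$. The first term is therefore at most $m+2d|T_s\cap\Even|$. Since $\sum_s|T_s\cap\Even|=m$, its average over the $2d$ directions is at most $2m$. The average of the second term is at most $|Y|/20$. We can thus fix $s=s(W)$ with $r_s\le2m+t/10$.

Let $\cG_W$ be the image of the map in Lemma~\ref{lem:shift} for this direction. For $g\in\cG_W$, define
\[ \nu(W,g):=(2/3)^{|X|}(1/3)^{|Y_g|},\qquad\text{where}\quad Y_g:=\{u\in Y:g(u-s)=2\}. \]

\smallskip\noindent{\bf The outgoing flow.}
Fix $W$ and $f\in\cC_W$. We have $|B_s|\ge t-r_s$. Moreover, all but at most $r_s$ vertices $u\in Y$ have $u-s\in B_s$, because $u-s\in F$ implies $u-s\in V_s$. As $J$ varies, each vertex of $B_s$ independently takes two colors, one of which is $2$. In the sum of $(1/3)^{|Y_g|}$ over $J$, such a vertex contributes a factor of $1+\frac13=2\cdot\frac23$ if it lies in $Y-s$, and a factor of $2$ otherwise. Each exceptional vertex of $Y$ contributes at least $\frac13$. By~\eqref{eq:XY},
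\begin{equation}\label{eq:out}
\sum_{J\subset B_s}\nu(W,g_{f,J})\ge2^{t-r_s}\,(2/3)^{1.1t}\,3^{-r_s}\ge\big(\tfrac43\cdot9^{-1/10}\big)^t\,36^{-m}\ge e^{t/20}\,36^{-m}.
\end{equation}

\smallskip\noindent{\bf The incoming flow.}
Fix $g\in\cC$ and a direction $s$, and build a random set $Z$ as follows. Start from $Z=F$, and go through the vertices $u\in S$ with $g(u-s)=2$ in a fixed order. If $N(u)\subset Z$, skip $u$. Otherwise, accept $u$ with probability $\frac23$ and reject it with probability $\frac13$. When $u$ is accepted, add $N(u)$ to $Z$.

Suppose that $W$ is in the class, that $s(W)=s$, and that $g=g_{f,J}\in\cG_W$. Consider the run in which an unskipped vertex is accepted exactly when it lies in $A$. In this run $Z$ stays inside $N(A)$, each acceptance adds a new vertex of $X$, and each rejected vertex lies in $Y_g$. The run therefore has probability at least $\nu(W,g)$.

We claim that this run ends with $Z=N(A)$. Let $v\in X$. If $v\notin W$, then $v$ lies on a singular edge. If $v\in W$, then it lies on a regular edge, as it has at most $d/10$ neighbors in $A$. In both cases, Definition~\ref{def:adapted} provides a neighbor $u\in A\subset S$ of $v$ with $f(u)=2$. Then $g(u-s)=\bar f(u)=2$, so $u$ is either skipped or accepted, and $v$ ends up in $Z$.

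By Lemma~\ref{lem:basic}(a), distinct contours in the class have distinct sets $N(A)$, so they correspond to disjoint events. Summing also over the $2d$ directions, we obtain
\begin{equation}\label{eq:in}
\sum_{W:\,g\in\cG_W}\nu(W,g)\le2d.
\end{equation}

Finally, \eqref{eq:out}, Lemma~\ref{lem:shift} and~\eqref{eq:in} give
\[ e^{t/20}\,36^{-m}\sum_W\Pr(\cC_W)\le\sum_W\sum_{f,J}\nu(W,g_{f,J})\,\Pr(f)\le\eta^m\sum_W\sum_{g\in\cG_W}\nu(W,g)\,\Pr(g)\le2d\,\eta^m. \qedhere \]
\end{proof}

\section{Approximations}\label{sec:approx}

It remains to prove Lemma~\ref{lem:count}. We may assume that $t\ge d$. Put $n:=\lceil t/\sqrt d\,\rceil+m$, so that it suffices to cover $\cW_{t,m}$ by $d^{Cn}$ classes. By Lemma~\ref{lem:basic}(b), every $W\in\cW_{t,m}$ satisfies
\begin{equation}\label{eq:perimeter}
|\partial W|\le2dt+m\le2d^{3/2}n.
\end{equation}
We first confine the boundary to a set of size $d^Cn$, and then describe an approximation by $Cn$ vertices and edges of that set.

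\subsection{Locating the boundary}

\begin{lemma}\label{lem:window}
There is a family of at most $d^{Cn}$ sets $R\subset\Z^d$, each of size at most $d^Cn$, such that for every $W\in\cW_{t,m}$ one of them contains all vertices within distance $3$ of $\intB W$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\partial W$. We claim that the ball of radius $4$ around $x$ contains a singular edge or at least $d^2/4$ edges of $\partial W$. Suppose that it contains no singular edge. Then $x$ is odd and has a neighbor $a\in A$, while $y$ has a neighbor $z\notin W$. Moreover, $N(a)\subset W$ and $N(z)\subset W^c$. For each of the $2d^2$ vectors $w\in\Z^d$ with $\|w\|_1=2$, choose a unit vector $e$ adjacent to $w$. The walk
\[ a+e,\quad a+w,\quad x+w,\quad y+w,\quad z+w,\quad z+e \]
stays in the ball and leads from $W$ to $W^c$, so it uses an edge of $\partial W$. Each of its edges has an endpoint in $\{a,x,y,z\}+w$, so a given edge serves at most $8$ vectors $w$. This proves the claim.

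Walk from $\rho$ in direction $e_1$, and let $x_0=\rho+ke_1\in\intB W$ be the last vertex before the first exit from $W$. The $k+1$ lines parallel to $e_2$ through the visited vertices all meet $N(A)$, so $k<t$ by Lemma~\ref{lem:basic}(c). Extend $\{x_0\}$ to a maximal set $P\subset\intB W$ with pairwise distances at least $9$. The balls of radius $4$ around its points are disjoint, so the claim and~\eqref{eq:perimeter} give
\[ |P|\le m+4|\partial W|/d^2\le Cn. \]
Every vertex of $\intB W$ is within distance $8$ of $P$, and hence $P$ is $18$-linked by Lemma~\ref{lem:linked}. There are thus at most $t\cdot(2d+1)^{Cn}\le d^{Cn}$ possibilities for $P$. Take $R$ to be the set of vertices within distance $11$ of $P$.
\end{proof}

\subsection{Sampling the boundary}

For a finite set $\Gamma$ of oriented edges, and with $\gamma$ as in Lemma~\ref{lem:green}, put
\[ \psi_\Gamma(z):=d^{3/2}\sum_{(x,y)\in\Gamma}\big(\gamma(z-x)-\gamma(z-y)\big). \]

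\begin{lemma}\label{lem:sample}
Let $W\in\cW_{t,m}$ and $h(z):=|N(z)\cap W|$. There is a set $\Gamma\subset\partial W$ of size at most $Cn$ such that $|\psi_\Gamma-h|<d/20$ at all but at most $Cn$ vertices.
\end{lemma}

\begin{proof}
Put each edge of $\partial W$ in $\Gamma$ independently with probability $d^{-3/2}$. By Lemma~\ref{lem:green}, $\psi_\Gamma(z)$ is a sum of independent terms and has mean $h(z)$. Adding the variances, summing over $z$ and using~\eqref{eq:perimeter}, we get
\[ \E\|\psi_\Gamma-h\|_2^2\le d^{3/2}\,|\partial W|\cdot4\|\gamma\|_2^2\le Cd^2n. \]
Since also $\E|\Gamma|\le2n$, some outcome satisfies $|\Gamma|+d^{-2}\|\psi_\Gamma-h\|_2^2\le Cn$. This outcome has both properties.
\end{proof}

\subsection{Constructing the approximation}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $W\in\cW_{t,m}$, and take $R$, $h$ and $\Gamma$ from Lemmas~\ref{lem:window} and~\ref{lem:sample}. Define
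\[ F_\Gamma:=\{v\in\Odd:\psi_\Gamma(v)\ge d/20\},\qquad F_0:=\big(F_\Gamma\cap N(A)\big)\cup\{v\in\Odd:h(v)>d/10\}. \]
We have $h=0$ on $F_\Gamma\setminus F_0$ and $h>d/10$ on $F_0\setminus F_\Gamma$. Thus $|\psi_\Gamma-h|\ge d/20$ on both sets, and so $|F_0\triangle F_\Gamma|\le Cn$. Also, $F_0\subset N(A)$, and every odd vertex outside $F_0$ has at most $d/10$ neighbors in $A$. In particular, $|N(A)\setminus F_0|\le2t$ by Lemma~\ref{lem:basic}(b).

Next we apply the greedy step of Sapozhenko~\cite{Sap}. Starting from $F_0$, as long as some $a\in A$ has more than $d/10$ neighbors outside the current set, add $N(a)$ to it. The set $A'$ of vertices used has size at most $20t/d\le Cn$, and the final set $F:=F_0\cup N(A')$ approximates $W$.

To count the resulting pairs $(F,\Sigma)$, record
\[ R,\qquad\Sigma,\qquad\Gamma,\qquad A',\qquad(F_0\triangle F_\Gamma)\cap R. \]
A vertex of $A'$ has a neighbor outside $F_0$, which in turn has a neighbor outside $W$, so $A'\subset R$. Each of the last four items therefore consists of at most $Cn$ vertices or oriented edges in $R$. As $|R|\le d^Cn$, there are at most $d^{Cn}$ possible records.

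It remains to check that the record determines $F_0$, and hence $F$. It clearly determines $F_0\cap R$. Suppose that $v\in F_0$ and $v'\notin F_0$ are at distance $2$. Then $v$ has a neighbor in $W$ and $v'$ has a neighbor outside $W$. A walk of length $4$ between these neighbors, through $v$ and $v'$, meets $\intB W$, so $v,v'\in R$. The record thus determines all such pairs $(v,v')$. Since $\Odd$ is infinite and $2$-linked, these pairs determine the finite set $F_0$.
\end{proof}

\end{document}
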